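\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k_{\mathbf S}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\op}{\operatorname}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Representations from Lagrangians in Liouville domains]{Representations from closed exact Lagrangians in arbitrary Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chantraine, Dimitroglou Rizell and Ghiggini expressed the Floer cohomology of closed exact Lagrangians in a Weinstein domain through finite dimensional representations of a Chekanov--Eliashberg algebra. We remove the Weinstein hypothesis. Every Liouville domain has a smooth differential graded algebra $\A$ and a perfect bimodule $\B$ such that closed exact Lagrangians give finite dimensional modules with
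$$HF^*(L_0,L_1)\cong H^*\op{Rhom}_{\A}(\B\otimes_{\A}V_{L_0},V_{L_1}).$$
In the Weinstein case one can take $\B=\A$. In contrast, we construct a Liouville domain whose compact Fukaya category does not embed in the finite dimensional modules over any smooth algebra. As an application of the formula, in any Liouville domain the closed exact Lagrangians of bounded volume form finitely many isomorphism classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article $(X,\theta)$ stands for a Liouville domain of dimension $2n$, $\widehat X$ for its completion, $\varphi_t$ for the Liouville flow and $\F$ for a field of characteristic two. A closed exact Lagrangian $L\subset X$ with $\theta|_L=dh$ has the Legendrian lift $L^\dagger=\{(a,-h(a)):a\in L\}$ in the contactisation $(\widehat X\times\R,dz+\theta)$. Floer cohomology may be taken ungraded, graded by $\Z/2$ using orientations, or graded by $\Z$ when the Maslov classes allow it.

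When $X$ is Weinstein, Chantraine, Dimitroglou Rizell and Ghiggini \cite[Theorem 1.2]{CDG} turn each $L$ transverse to the cocores into a dg-module $V_L$ over the Chekanov--Eliashberg algebra $\A_{\mathbf S}$ of the attaching link. This module has one basis element for each intersection point with the cocores, and $HF^*(L_0,L_1)\cong H^*\op{Rhom}_{\A_{\mathbf S}}(V_{L_0},V_{L_1})$. We extend their theorem to all Liouville domains.

A general Liouville domain has no cocores, but its contactisation does. By convex hypersurface theory there is a compact domain $\Omega$, with
$$X\times[-1,1]\subset\Omega\subset\widehat X\times(-2,2),$$
which carries a contact handle decomposition (Section \ref{sec:handles}). Let $\mathbf S$ be the finite set of its handles of index $n$, let $D_\sigma\subset\Omega$ be their $(n+1)$-dimensional cocores, and let $\kk=\bigoplus_{\sigma\in\mathbf S}\F\sigma$ be the corresponding ring of idempotents. A \emph{representative} of $L$ is a Legendrian $\Lambda\subset\Omega$ which is in general position and is Legendrian isotopic to $L^\dagger$ in $\widehat X\times\R$. Every $L$ has one.

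\begin{thm}\label{thm:main}
Let $X$ be any Liouville domain, and fix a handle decomposition of $\Omega$. There are a smooth semi-projective differential graded algebra $\A$ over $\kk$, a perfect $\A$-bimodule $\B$ and, for each closed exact Lagrangian $L\subset X$ with a representative $\Lambda$, a dg-module $V_L$ over $\A$, with the following properties.
\begin{enumerate}
\item $\dim_\F(\sigma\cdot V_L)=|\Lambda\cap D_\sigma|$ and, in the graded cases, $\chi(\sigma\cdot V_L)=\Lambda\bullet D_\sigma$.
\item For any two such Lagrangians,
$$HF^*(L_0,L_1)\cong H^*\op{Rhom}_{\A}(\B\otimes_{\A}V_{L_0},V_{L_1}).$$
\item If $V_{L_0}$ and $V_{L_1}$ are quasi-isomorphic, then $L_0$ and $L_1$ are isomorphic in the Fukaya category of $X$.
\item If $X$ is Weinstein and $\Omega=X\times[-1,1]$ has the product decomposition, one can take $\A=\A_{\mathbf S}$ and $\B=\A$.
\end{enumerate}
\end{thm}

In the situation of (4), $D_\sigma$ is a Lagrangian cocore times an interval. If $L$ is transverse to the cocores, the lift of $\varphi_{-t}(L)$ is a representative for large $t$. So Theorem \ref{thm:main} contains \cite[Theorem 1.2]{CDG}.

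In general $V_L$ depends on $\Lambda$, and $L\mapsto V_L$ is not claimed to be a functor. The best statement one could hope for is that, as for Weinstein domains \cite[Theorem 1.1]{CDG}, the compact Fukaya category always embeds in the finite dimensional modules over some smooth algebra, with no bimodule. This is false, however the algebra and the modules are chosen.

\begin{thm}\label{thm:counter}
There is a six-dimensional Liouville domain containing finitely many exact Lagrangian copies of $S^2\times S^1$ with the following property. The full subcategory which they span in the ungraded Fukaya category has no cohomologically full and faithful $A_\infty$-functor to the dg-modules with finite dimensional homology over a smooth differential graded algebra.
\end{thm}

Forgetting gradings shows that there is no graded embedding either. It also follows that this category does not embed in the compact Fukaya category of a Weinstein domain of any dimension. Nevertheless, the twisted formula suffices for finiteness results.

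\begin{cor}\label{cor:main}
Let $X$ be a Liouville domain with a Riemannian metric, and let $D=\bigcup D_\sigma$. There is a constant $C$ such that:
\begin{enumerate}
\item $\dim HF^*(L_0,L_1)\le C\,|\Lambda_0\cap D|\,|\Lambda_1\cap D|$ for all closed exact Lagrangians $L_0,L_1$ with representatives $\Lambda_0,\Lambda_1$;
\item the closed exact Lagrangians of volume at most $\nu$ form at most $2^{(2+\nu)^C}$ isomorphism classes in the ungraded Fukaya category.
\end{enumerate}
\end{cor}

The theorem of \cite{CDG} extends a result of Ekholm and Lekili \cite{EL}, and also follows from generation by cocores \cite{CDGG,GPS2} and the surgery formula \cite{BEE}. Jeong, Karabas and Lee have since extended generation to immersed Lagrangians \cite{JKL1} and studied which modules occur for plumbings \cite{JKL2}. These results concern Weinstein manifolds, or at least manifolds with a mostly Lagrangian core. Outside that class the wrapped Fukaya category can be quite different; for instance, the open-closed map need not hit the unit \cite{CLMM}. An algebraic relative of Theorem \ref{thm:counter} is Efimov's proper algebra without a categorical resolution \cite{Ef}. Corollary \ref{cor:main}(2) should be compared with the work of Chass\'e \cite{Ch}, who obtains finitely many Hamiltonian isotopy classes under Riemannian bounds which include curvature.

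The proof of Theorem \ref{thm:main} starts with an idea of \cite{CDG}: a Legendrian isotopy pushes $L^\dagger$ close to a fixed skeleton. Here the skeleton is a singular Legendrian in $\Omega$. We then multiply by $\C^{n+1}$, which makes the core of $X$ subcritical for dimension reasons (compare \cite{EOY}), and use the skeleton as a stop. The algebra $\A$ is the endomorphism algebra of its linking discs. This is the usual Floer-theoretic model for a Chekanov--Eliashberg algebra \cite{EL,AE}, although we use such an identification only in (4). The bimodule comes from a second copy of the stop, in the spirit of \cite{BC}.

For Theorem \ref{thm:counter} we associate Lagrangian spheres to polygons, as suggested by the coherent-constructible correspondence \cite{FLTZ}. An embedding would assign a ``dimension per unit area'' to large parallelograms. Cutting and pasting shows that this density is invariant under a monodromy of infinite order, and this contradicts smoothness.

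Section \ref{sec:algebra} contains the algebra we need and Section \ref{sec:wrapped} the quoted results on wrapped Fukaya categories. Section \ref{sec:handles} discusses contact handles and Section \ref{sec:stab} the product with $\C^{n+1}$. The three statements above are proved in Sections \ref{sec:proof}--\ref{sec:counter}.

\section{Smooth differential graded algebras}\label{sec:algebra}

As in \cite{CDG}, a differential graded algebra over $\kk$ is \emph{semi-projective} if it is a tensor algebra on filtered generators, the differential of each involving only earlier ones. Every $A_\infty$-category with object set $\mathbf S$ is quasi-isomorphic to such an algebra. A bimodule is \emph{perfect} if, in the derived category, it is a retract of a finite iterated extension of shifts of the bimodules $\A\sigma\otimes\sigma'\A$. The algebra is \emph{smooth} if it is perfect as a bimodule over itself. Bimodules are replaced by semi-projective resolutions before tensoring.

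\begin{lemma}\label{lem:strict}
Let $\A$ be semi-projective, $M$ a dg-module, and $V$ a complex of $\kk$-modules with $H(V)\cong H(M)$. Then $V$ has a dg-module structure quasi-isomorphic to $M$.
\end{lemma}

\begin{proof}
Let $N$ be the cone of a $\kk$-linear quasi-isomorphism $V\to M$, and let $T\subset\op{End}(N)$ consist of the maps preserving $M$. The restriction $T\to\op{End}(M)$ is onto, and its kernel $\hom(N/M,N)$ is acyclic. We lift the action of $\A$ to a dg-morphism $\rho\colon\A\to T$ one generator $c$ at a time. If $t$ is any lift of the action of $c$, with the same idempotents, then $dt+\rho(\partial c)$ is a cycle in the kernel, and we correct $t$ by a primitive of it. Now $N$ is an acyclic dg-module with submodule $M$ and quotient $V[1]$.
\end{proof}

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[label=(\alph*)]
\item If $\B$ is perfect, there is $C$ such that
$$\dim H^*\op{Rhom}_\A(\B\otimes_\A V_0,V_1)\le C\dim V_0\dim V_1.$$
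\item If $\A$ is smooth, there is $d$ such that any composition of $d$ morphisms in its derived category, each inducing zero on homology, vanishes.
\item If $\A$ is smooth and semi-projective, it has a finite set of generators such that two module structures on one complex of $\kk$-modules are quasi-isomorphic whenever they agree on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\B=\A\sigma\otimes\sigma'\A$ the complex in (a) is $\hom(\sigma'V_0,\sigma V_1)$, and the bound passes to extensions and retracts.

For (b), suppose that the bimodule $\A$ is a retract of an extension of length $d$. Then every module $M$ is a retract of an extension of $d$ modules $\A\sigma\otimes\sigma'M$. A morphism inducing zero on homology kills all morphisms from such modules, and induction on the length gives the claim. This is the usual ghost lemma.

For (c), write $\A$ as the directed union of its dg-subalgebras $\A'$ generated by finitely many of the generators. The short resolution $\mathcal S$ of $\A$ \cite[Section 3]{CDG} is the union of the bimodules $\mathcal S'=\A\otimes_{\A'}\mathcal S_{\A'}\otimes_{\A'}\A$, all of which contain the cycle $e=1\otimes1$. Since $\mathcal S$ is perfect, its identity factors up to homotopy through a map $s\colon\mathcal S\to\mathcal S'$. After enlarging $\A'$, the cycles $s(e)$ and $e$ are homologous in $\mathcal S'$. If $V_0=V_1$ as $\A'$-modules, the $\A$-linear map
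$$\mathcal S\otimes_\A V_0\to\mathcal S'\otimes_\A V_0\to\A\otimes_{\A'}V_0\to V_1$$
sends $[e\otimes u]$ to $[u]$ for every cycle $u$. It is therefore a quasi-isomorphism.
\end{proof}

\section{Partially wrapped Fukaya categories}\label{sec:wrapped}

We list the results of Ganatra, Pardon and Shende on which we rely. Let $Z$ be a Liouville manifold and $\mathfrak s\subset\partial_\infty Z$ a closed set. The objects of $\W(Z,\mathfrak s)$ are exact cylindrical Lagrangians which avoid $\mathfrak s$ at infinity, and $HW$ denotes the cohomology of its morphisms. The set $\mathfrak s$ is \emph{mostly Legendrian} if it is a Legendrian submanifold $\mathfrak s^{\rm crit}$ outside a closed subset contained in the smooth image of a manifold of smaller dimension. The \emph{linking disc} at a point of $\mathfrak s^{\rm crit}$ lies in the cone over a small neighbourhood of that point, and meets the cone over $\mathfrak s$ once, transversely.

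\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Ordinary Floer cohomology and its product are invariant under exact isotopies during which the Lagrangians stay disjoint at infinity \cite[Section 3]{GPS1}.

\item\label{W2} Let $L(t)$, $t\ge0$, be a negative isotopy avoiding $\mathfrak s$, whose boundary at infinity eventually stays in any given neighbourhood of $\mathfrak s$. Then $HW(K,L(0))=\varinjlim HF(K,L(t))$; see \cite[Section 3]{GPS1} and \cite[Section 2]{GPS2}. The limit is attained at $t=T$ if $K$ is disjoint at infinity from $L(t)$ for all $t\ge T$.

\item\label{W3} Suppose that the core of $Z$ lies in a submanifold of dimension less than $\frac12\dim Z$, and that $\mathfrak s$ is mostly Legendrian and is the core of a Liouville hypersurface. Then $\W(Z,\mathfrak s)$ is smooth, and is generated by one linking disc for each component of $\mathfrak s^{\rm crit}$. Indeed, the relative core is mostly Lagrangian in the sense of \cite[Definition 1.7]{GPS2}, which puts no isotropy condition on the subcritical part, and the linking discs are generalised cocores. So generation is \cite[Theorem 1.14]{GPS2}. Smoothness follows from the same theorem for the product $Z^-\times Z$ and from \cite[Proposition 1.6]{GPS2}; see \cite[Corollary 1.19]{GPS2}.

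\item\label{W4} The product of Lagrangians defines a fully faithful bifunctor to the wrapped category of the product, with the product stop \cite[Theorem 1.5]{GPS2}.

\item\label{W5} If two Weinstein pairs $(Z_1,F)$ and $(Z_2,F)$ are glued along $F$, the wrapped category of the result is, up to twisted complexes, the homotopy pushout of $\W(Z_1,F)\leftarrow\W(F)\to\W(Z_2,F)$. Omitting critical handles of $F$ amounts to taking the quotient by the corresponding cocores \cite[Theorems 1.28 and 1.20]{GPS2}.

\item\label{W6} View $S^*\R^2$ as the complement of a Legendrian unknot in $\partial B^4$. For a compact subanalytic Legendrian graph $\Gamma\subset S^*\R^2$, modules over $\W(B^4,\Gamma)$ are equivalent to compactly supported complexes of sheaves on $\R^2$ with microsupport at infinity in $\Gamma$. Evaluation on a linking disc is the microstalk. This is \cite[Theorem 1.1]{GPS3} followed by removal of the unknot from the stop. We choose the sign of the canonical form so that the resulting functor from Lagrangians to sheaves is covariant.
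\end{enumerate}

We also use that closed exact Lagrangians in an exactly embedded Liouville subdomain have the same Fukaya category there as in the ambient manifold \cite[Lemma 7.2]{AS}.

\section{Contact handles and their cocores}\label{sec:handles}

The \emph{standard contact handle} of index $m\le n$ and rate $c>\frac12$ is a neighbourhood of the origin in $(\R^{2n+1},dz+\frac12(p\,dq-q\,dp))$, with the contact vector field
\begin{equation}\label{eq:handle}
v_{m,c}=z\partial_z+\tfrac12(q\partial_q+p\partial_p)+c\sum_{l\le m}(p_l\partial_{p_l}-q_l\partial_{q_l})
\end{equation}
and a Morse function with quadratic part $z^2+|p|^2+\sum_{l>m}q_l^2-\sum_{l\le m}q_l^2$. It is the contactisation of a Weinstein handle. Reversing the signs of the field and the function gives the handle of index $2n+1-m$.

\begin{dfn}
A \emph{handle decomposition} of a compact contact manifold $\Omega^{2n+1}$ is a contact vector field $v$, outward pointing along $\partial\Omega$ and gradient-like for a Morse function, such that:
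\begin{itemize}
\item every zero has a neighbourhood which is a standard handle;
\item the zeros of index at most $n$ lie in a subdomain $\Omega_0=F\times[-1,1]$ with contact form $dz_F+\theta_F$, where $(F,\theta_F)$ is obtained from a subcritical Weinstein domain by attaching critical handles along a link;
\item on $\Omega_0$, the field $v$ is the sum of $z_F\partial_{z_F}$ and the Liouville field of $F$.
\end{itemize}
\end{dfn}

\begin{thm}[\cite{BCHH}]\label{thm:handles}
A compact subset of a cooriented contact manifold has arbitrarily small compact neighbourhoods which admit a handle decomposition.
\end{thm}

This combines two results stated in the introduction of \cite{BCHH}; see also \cite[Sections 1.2 and 1.4]{BHH}. First, every closed hypersurface can be $C^0$-approximated by a Weinstein convex one. Second, a compact contact manifold with such a boundary has a partial open book with Weinstein pages. That is, it is obtained from a contact handlebody $F\times[-1,1]$ by attaching the contact handles of index greater than $n$ dual to the Weinstein handles of the partial page. The passage between handles and gradient-like contact vector fields is explained in \cite{Sa}.

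Let $\psi_t$ be the flow of $v$ and let $\mathfrak f\subset F\times\{0\}$ be the core of $F$. For $\sigma\in\mathbf S$ let $o_\sigma$ be the corresponding zero of index $n$. The \emph{cocore} $D_\sigma$ is its unstable manifold in $\Omega$. The points whose backward orbit never enters $\Omega_0$ form a compact set $\mathfrak e$, which is a finite union of unstable manifolds of dimension at most $n$.

A closed Legendrian is \emph{in general position} if it misses $\mathfrak e$ and is transverse to the cocores. Since $2n<\dim\Omega$, a small contact isotopy achieves this. The contactomorphisms $\kappa_\epsilon(a,z)=(\varphi_{\log\epsilon}(a),\epsilon z)$ bring $L^\dagger$ into the interior of $\Omega$ for small $\epsilon$, so representatives exist.

\begin{lemma}\label{lem:sheets}
There are neighbourhoods $O_\sigma$ of $o_\sigma$ with the following property. If $\Lambda$ is in general position, then $\psi_{-t}(\Lambda)$ eventually stays in any neighbourhood of $\mathfrak f$. For large $t$ it meets $O_\sigma$ in $|\Lambda\cap D_\sigma|$ discs, which converge in $C^1$ to $\mathfrak f\cap O_\sigma$. If $\Lambda$ is oriented, their orientations are given by the signs of the intersection points.
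\end{lemma}

\begin{proof}
By compactness $\Lambda$ enters $\Omega_0$ in finite time. This gives the first claim and the finiteness of $\Lambda\cap D_\sigma$. Let $O_\sigma$ be a small box in the chart \eqref{eq:handle}, where $D_\sigma=\{q=0\}$ and $\mathfrak f=\{p=z=0\}$. A compact subset of $\Lambda\setminus D_\sigma$ converges to the core of $F$ with the handle $\sigma$ omitted, so it eventually misses $O_\sigma$. A small disc around a point of $\Lambda\cap D_\sigma$ becomes, after finite time, a graph over a neighbourhood of $q=0$. The backward flow expands $q$ and contracts $(p,z)$ linearly, and the part of the graph which leaves $O_\sigma$ does not return. This proves the remaining claims.
\end{proof}

\section{The stabilised Lagrangians}\label{sec:stab}

Put $k=n+1$ and $Z=\widehat X\times\C^k$, with coordinate $w=x+iy$ on $\C^k$ and Liouville form $\theta+\frac12(x\,dy-y\,dx)$. The hypersurface $\{|x|=2\}$ is an open subset of $\partial_\infty Z$, contactomorphic to $\widehat X\times\R\times T^*S^{k-1}$. The map
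$$\widehat X\times\R\times S^{k-1}\to\{|x|=2\},\qquad(a,z,e)\mapsto(a,(2+iz)e)$$
pulls the Liouville form back to $dz+\theta$. For $E\subset\widehat X\times\R$ we write $E^\circ$ for the image of $E\times S^{k-1}$. This operation preserves Legendrians and negative isotopies. Let $\mathcal U=\widehat X\times(-2,2)$. On $\mathcal U^\circ$ we have $0\ne w\in e^{i\beta}\R^k$ with $|\beta|<\pi/4$. Hence $\mathcal U^\circ$ is disjoint from $i\,\mathcal U^\circ$, where complex numbers act on the factor $\C^k$.

Let $\mathfrak g=\mathfrak f^\circ$ and
$$\W_1=\W(Z,\mathfrak g),\qquad\W_2=\W(Z,\mathfrak g\sqcup i\mathfrak g).$$
The core of $Z$ lies in $\widehat X\times\{0\}$, which has dimension $2n<n+k$. The stop $\mathfrak g$ is mostly Legendrian, and it is the core of a Liouville hypersurface $F\times D^*S^{k-1}$. By \ref{W3} both categories are smooth, and $\W_1$ is generated by linking discs $K_\sigma$ at points of $\{o_\sigma\}^\circ$.

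We now make $L\times\R^k$ cylindrical. Fix a smooth positive function $g$ with $g(r)=1$ for $r\le1$ and $g(r)=r^2/4$ for $r\ge3$. Put $g_R(x)=g(|x|/R)$ and
$$L^R=\{(\varphi_{\log g_R(x)}(a),\,x-ih(a)\nabla g_R(x)):a\in L,\ x\in\R^k\}.$$
This submanifold is embedded, and $\theta-y\,dx$ restricts to $d(g_Rh)$ on it, so it is an exact Lagrangian. It equals $L\times\R^k$ over $\{|w|\le R\}$, and for $|x|\ge3R$ it is the cone over $(\kappa_{R^{-2}}L^\dagger)^\circ$. Moreover $|y|\le CR^{-2}|x|$ on $L^R$. We always take $R$ large.

\begin{lemma}\label{lem:kunneth}
For $\pi>\beta_0>\beta_1\ge0$ there is an isomorphism
$$HF^*(e^{i\beta_0}L_0^R,e^{i\beta_1}L_1^R)\cong HF^*(L_0,L_1).$$
For three decreasing angles these isomorphisms respect products.
\end{lemma}

\begin{proof}
Make the $L_j$ transverse. For large $R$ the rotated Lagrangians meet only over $w=0$, and their primitives there are those of the $L_j$. So the energy of holomorphic strips and triangles is bounded independently of $R$.

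Choose cylindrical almost complex structures equal to $J_X\oplus i$ on $\widehat X\times\{|w|\le R\}$. This is possible because $J_X\oplus i$ is Liouville invariant wherever $J_X$ is. Over this region a polygon projects to a holomorphic curve in $\C^k$ with boundary on the planes $e^{i\beta_j}\R^k$. If it reached $|w|=R$, monotonicity would give it area at least $cR^2$. So for large $R$ it stays in the region. Its projection then has zero area by Stokes' theorem and is constant.

The constant strip in $\C^k$ is regular of index zero. So is the constant triangle when the angles decrease, since each origin is then a generator of degree zero. The moduli spaces in $Z$ and in $\widehat X$ therefore coincide.
\end{proof}

Let $\Lambda$ be a representative of $L$. There is a Legendrian isotopy from $\kappa_{R^{-2}}L^\dagger$ to $\Lambda$ inside $\mathcal U$: rescale any isotopy by a small $\kappa_\epsilon$, and use that $\kappa_\epsilon(\mathcal U)\subset\mathcal U$ for $\epsilon\le1$. Continue it by $\psi_{-t}$ until the Legendrian lies in $F\times(-\frac12,\frac12)$, and then translate by $\frac12$ in $z_F$. The result $\Lambda'$ is in general position, meets the cocores as $\Lambda$ does, and lies in $\{z_F>0\}$.

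Applying $\circ$ and extending to an exact isotopy, we deform $L^R$ to a cylindrical Lagrangian $\wt L$ with boundary $(\Lambda')^\circ$. The boundaries stay in $\mathcal U^\circ$ throughout. Note that $\wt L$ is an object of both $\W_1$ and $\W_2$.

\begin{lemma}\label{lem:wrapping}
\begin{enumerate}[label=(\alph*)]
\item For every object $K$ of $\W_2$, the map $HW_{\W_2}(K,\wt L)\to HW_{\W_1}(K,\wt L)$ is an isomorphism.
\item Let $K=i\wt L_0$, or $K=e^{i\beta}L_0^R$ with $\pi/4<\beta<3\pi/4$. Then $HW^*_{\W_1}(K,\wt L_1)\cong HF^*(L_0,L_1)$.
\item $HW^*_{\W_1}(K_\sigma,\wt L)$ is the cohomology of a complex of dimension $|\Lambda\cap D_\sigma|$ and, in the graded cases, of Euler characteristic $\Lambda\bullet D_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contact Hamiltonian of $v$ on $\Omega_0$ is $z_F$, which is positive along the backward orbit of $\Lambda'$. So $(\psi_{-t}\Lambda')^\circ$ is a negative isotopy in $\mathcal U^\circ\setminus\mathfrak g$ converging to $\mathfrak g$. Let $\wt L(t)$ extend it. By \ref{W2}, both groups in (a) are $\varinjlim HF(K,\wt L(t))$.

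In (b), $K$ is disjoint from $\mathcal U^\circ$ at infinity, so the limit is $HF(K,\wt L_1)$. By \ref{W1} we can move $\wt L_1$ back to $L_1^R$, and $i\wt L_0$ back to $iL_0^R$. Lemma \ref{lem:kunneth} then applies.

For (c), take $T$ so large that $K_\sigma$ is disjoint at infinity from $\wt L(t)$ for $t\ge T$. By Lemma \ref{lem:sheets}, we may also assume that it meets the cone over $\partial_\infty\wt L(T)$ transversely, once for each point of $\Lambda\cap D_\sigma$. The signs agree for a suitable coorientation of $D_\sigma$, independent of $L$. Push $K_\sigma$ by the Liouville flow into the region where $\wt L(T)$ is conical. Then $CF(K_\sigma,\wt L(T))$ is the required complex.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\A$ be a semi-projective model for the full subcategory of $\W_1$ on the $K_\sigma$. Since these objects generate, $\A$ is smooth and modules over $\A$ and over $\W_1$ are equivalent. By Lemmas \ref{lem:wrapping}(c) and \ref{lem:strict}, the Yoneda module of $\wt L$ is quasi-isomorphic to a module $V_L$ satisfying (1).

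Next we prove (2). Let $\Phi\colon\W_2\to\W_1$ be the functor which forgets the stop $i\mathfrak g$. Since $-\mathfrak g=\mathfrak g$, multiplication by $i$ is an autoequivalence of $\W_2$, and we set $\Psi=\Phi\circ i^{-1}$. Lemma \ref{lem:wrapping}(a) says that $\Phi^*V_{L_1}$ is the Yoneda module of $\wt L_1$ over $\W_2$. It follows that $\Psi^*V_{L_0}$ is the Yoneda module of $i\wt L_0$. By Lemma \ref{lem:wrapping}(a), (b) and adjunction,
\begin{align*}
HF^*(L_0,L_1)&\cong H^*\op{Rhom}_{\W_2}(\Psi^*V_{L_0},\Phi^*V_{L_1})\\
&\cong H^*\op{Rhom}_{\W_1}(\Phi_!\Psi^*V_{L_0},V_{L_1}),
\end{align*}
where $\Phi_!$ is extension of scalars. The functor $\Phi_!\Psi^*$ is the tensor product with
$$\B=\hom_{\W_1}(-,\Phi(\cdot))\otimes_{\W_2}\hom_{\W_1}(\Psi(\cdot),-).$$
This bimodule is obtained from the diagonal bimodule of $\W_2$ by extending scalars on both sides. The diagonal is perfect because $\W_2$ is smooth, and extension of scalars preserves perfect bimodules. This proves (2).

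For (3), a quasi-isomorphism of modules gives an isomorphism $u\colon\wt L_0\to\wt L_1$ in $\W_1$. Let $L$ be a closed exact Lagrangian and $\beta\in\{\pi/2,2\pi/3\}$. By Lemma \ref{lem:wrapping}(b) with $K=e^{i\beta}L^R$, composition with $u$ gives a bijection $u^\beta\colon HF(L,L_0)\to HF(L,L_1)$. Put $e=u^{\pi/2}(1_{L_0})\in HF(L_0,L_1)$. The identifications used respect products, by \ref{W1} and Lemma \ref{lem:kunneth}. So associativity gives
$$u^{2\pi/3}(f)=u^{2\pi/3}(1_{L_0}\circ f)=e\circ f.$$
Thus composition with $e$ is bijective for every $L$, and $e$ is an isomorphism.

In the situation of (4) we have $F=X$ and $z_F=z$, and $(Z,\mathfrak g)$ is the product of $\widehat X$ with $(\C^k,\partial_\infty\R^k)$. The linking discs are the products of the Lagrangian cocores with $i\R^k$, whose endomorphism algebra is $\F$. By \ref{W4} and the surgery formula \cite{BEE}, which identifies the wrapped Floer algebra of the cocores with $\A_{\mathbf S}$, we may take $\A=\A_{\mathbf S}$. The stop now lies at the angle $\beta=0$ modulo $\pi$, whereas $\partial_\infty\wt L_0$ lies at angles in $(0,\pi/4)$. The rotation from $\wt L_0$ to $i\wt L_0$ therefore avoids $\mathfrak g$, and
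$$H^*\op{Rhom}_\A(V_{L_0},V_{L_1})\cong HW^*_{\W_1}(i\wt L_0,\wt L_1)\cong HF^*(L_0,L_1).$$
This completes the proof. \qed

\section{Proof of Corollary \ref{cor:main}}\label{sec:volume}

Part (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:smooth}(a). For part (2) we must bound intersection numbers by volumes. Below, $C$ denotes constants independent of the Lagrangian.

Call a handle decomposition \emph{slow} if all its rates are less than $\frac12+\frac1{4n}$. Any decomposition can be made slow. Near a zero, replace the constant $c$ in the contact Hamiltonian $z-c\sum_{l\le m}q_lp_l$ of \eqref{eq:handle} by a monotone function $c(r)$ of the distance to the zero. We take it to interpolate between the new and the old rate, with $r|c'(r)|\le\eta$. The new field differs from $v_{m,c(r)}$ by $O(\eta r)$, so it is gradient-like for the same function when $\eta$ is small. For the zeros in $\Omega_0$ we measure $r$ in $F$, so that the modification is an exact change of $\theta_F$, and we cut it off outside $\Omega_0$.

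\begin{lemma}\label{lem:volume}
For a slow handle decomposition the following hold.
\begin{enumerate}[label=(\alph*)]
\item The union $D$ of the cocores has finite volume.
\item Let $\Lambda$ be a closed immersed Legendrian in general position. Then $\op{vol}\psi_{-t}(E)\to0$ for every compact $E\subset\Lambda\setminus D$, and
$$\limsup_{t\to\infty}\op{vol}\psi_{-t}(\Lambda)\le C|\Lambda\cap D|.$$
\item A closed immersed Legendrian $\Lambda$ in a fixed compact subset of the interior can be moved by a small contact isotopy into general position, with at most $C\op{vol}\Lambda$ points on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose neighbourhoods of the zeros, inside the standard charts, which each orbit crosses at most once. An orbit spends a bounded time outside them. At a zero of index greater than $n$, the field $v$ is linear and diagonal. At most $n$ of its eigenvalues are positive, these are less than $\frac1{4n}$, and the others are at most $-\frac12$. Hence, along an orbit segment of duration $t$ outside $\Omega_0$, the flow multiplies $(n+1)$-dimensional volumes by at most $Ce^{-t/4}$. Since $D\setminus\Omega_0$ is swept out by the forward orbits of the compact set $D\cap\partial\Omega_0$, this proves (a).

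In the same way, the backward flow contracts $n$-dimensional volumes near the zeros of index less than $n$. Backward orbits of a compact set $E\subset\Omega\setminus(\mathfrak e\cup D)$ stay away from all other zeros. Along them $n$-dimensional volumes are therefore multiplied by at most $C_Ee^{-t/4}$, which gives the first claim of (b). By Lemma \ref{lem:sheets}, for large $t$ the part of $\psi_{-t}(\Lambda)$ in $\bigcup O_\sigma$ has volume at most $C|\Lambda\cap D|$. So does the part which leaves $\bigcup O_\sigma$ in a unit of time. It leaves through a fixed compact set $E$ as above, and summing a geometric series gives the second claim.

For (c), take a family $\chi_s$ of contactomorphisms close to the identity, parametrised by a ball, such that $s\mapsto\chi_s(y)$ is a submersion for every $y\in\Omega$. By Sard's theorem almost every $\chi_s(\Lambda)$ is in general position. The coarea formula gives the Crofton inequality
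$$\int|\chi_s(\Lambda)\cap D|\,ds\le C\op{vol}\Lambda\,\op{vol}D$$
(compare \cite{CGG}), and we conclude by (a).
\end{proof}

A bound on the volume of $L$ does not bound its primitive. We deal with this by using a periodic handle decomposition.

\begin{lemma}\label{lem:squeeze}
If $\op{vol}L\le\nu$, then $L^\dagger$ is Legendrian isotopic to a Legendrian in $X\times[-1,1]$ of volume at most $(2+\nu)^C$.
\end{lemma}

\begin{proof}
Since $dh=\theta|_L$ is bounded, $\op{vol}L^\dagger\le C\nu$. Take a slow handle decomposition of a neighbourhood of $X\times\R/\Z$ in $\widehat X\times\R/\Z$, and lift its flow $\psi'_t$ to $\widehat X\times\R$. By Lemma \ref{lem:volume}(c), a perturbation $\Lambda$ of $L^\dagger$ is in general position and meets the lifted cocores in $N\le C\nu$ points.

The orbits of $\psi'$ have length at most some constant $C_0$. Let $I\subset\R$ be the union of the intervals of radius $C_0+1$ centred at the heights of these $N$ points. By Lemma \ref{lem:volume}(b), the volume of $\psi'_{-t}(\Lambda)$ outside $\widehat X\times I$ tends to zero, and its total volume is eventually at most $C(N+1)$.

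Put $\epsilon=1/(C_1(N+1))$ with $C_1$ a large constant. Choose $f\colon\R\to(-1,1)$ with $0<f'\le\epsilon$ everywhere and $f'=\epsilon$ on $I$. The embedding
$$\kappa_f(a,z)=(\varphi_{\log f'(z)}(a),f(z))$$
multiplies $dz+\theta$ by $f'$. Interpolating linearly between $f$ and the identity gives a contact isotopy from the identity to $\kappa_f$. For $C_1$ large, $\kappa_f$ takes $\psi'_{-t}(\Lambda)$ into $X\times[-1,1]$. Along this Legendrian its differential is bounded by $\epsilon^{-C}$ over $I$, and is bounded independently of $t$ elsewhere. So $\kappa_f\psi'_{-t}(\Lambda)$ has the required volume for large $t$.
\end{proof}

Now apply Theorem \ref{thm:main} over $\F_2$, without gradings, to a slow decomposition of a neighbourhood $\Omega$ of $X\times[-1,1]$. By Lemmas \ref{lem:squeeze} and \ref{lem:volume}(c), every $L$ of volume at most $\nu$ has a module $V_L$ of dimension at most $N=(2+\nu)^C$. By Lemma \ref{lem:smooth}(c), such a module is determined up to quasi-isomorphism by a fixed number of matrices of size at most $N$. There are at most $2^{CN^2}$ possibilities. Theorem \ref{thm:main}(3) gives the bound over $\F_2$, and isomorphisms persist under extension to $\F$. \qed

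\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\subsection{Tiles}
Let $\ell_0,\ell_1$ be the coordinates of $\R^2$, and define linear forms $\ell_j$ for $j\in\Z$ by
$$\ell_{j-1}+\ell_{j+1}=3\ell_j.$$
Any two consecutive forms are an integral basis. We can write $\ell_j=\varrho^j\ell_++\varrho^{-j}\ell_-$ with $\varrho=(3+\sqrt5)/2$. Let $A\in SL_2(\Z)$ be defined by $\ell_{j+1}\circ A=\ell_j$, and let $G$ be the torsion free group of affine maps generated by $2\Z^2$ and $A^3$. It acts freely and cocompactly on
$$\wt M=\R^2\times\{p_+\ell_++p_-\ell_-:p_+>0,\ |p_+p_-|\le1\}\subset T^*\R^2.$$
With the canonical form, $M=\wt M/G$ is a Liouville domain of the kind found by Geiges and Mitsumatsu \cite{Ge,Mi}. The boundary component $\wt Y=\{p_+p_-=1\}$ of $\wt M$ is an open subset of $S^*\R^2$ containing all the directions $\ell_j$. Put $Y=\wt Y/G$.

A \emph{tile} of type $j$ is a nonempty set
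$$P=\{m_l\le\ell_l<m_l'\ \text{ for }l=j-1,j,j+1\},\qquad m_l,m_l'\in\Z.$$
It is \emph{small} if we can take $m_l'=m_l+1$ for $l=j,j+1$. Let $\F_P$ be the constant sheaf on $P$, extended by zero. Cutting $P$ along an integral level of one of its three forms gives tiles $P'=P\cap\{\ell_l<m\}$ and $P''=P\setminus P'$, and an exact sequence
\begin{equation}\label{eq:cut}
0\to\F_{P'}\to\F_P\to\F_{P''}\to0.
\end{equation}
Repeated cuts divide any tile into small ones.

The microsupport at infinity of $\F_P$ is an embedded cycle $\Gamma_P\subset\wt Y$. It consists of the lifts of the sides in the directions $\ell_l$, joined by arcs of the fibres over the vertices. After rounding, its front has no crossings and has two cusps, at the vertices where a closed side meets an open one. So $\Gamma_P$ is a standard Legendrian unknot. All vertices of tiles lie in $\frac13\Z^2$. Hence $\wt\Gamma=\bigcup_P\Gamma_P$ is a locally finite Legendrian graph, and it covers a finite graph $\Gamma\subset Y$.

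\subsection{Lagrangian spheres from tiles}
Let $F\subset Y$ be a thin Weinstein ribbon of $\Gamma$. Let $X_0$ be the Liouville domain obtained by joining two copies of $M$ with the handle $F\times D^*[0,1]$ \cite{Av}. This attaches a one-handle for each vertex of $\Gamma$, and a two-handle with cocore $E_e$ for each edge $e$. Folding the two copies together gives a map $X_0\to M$, and hence a $G$-cover $\wt X_0$.

Let $\Gamma'\subset\wt\Gamma$ be a finite subgraph with ribbon $F'$. Let $U\subset\wt Y$ be an open ball containing $F'$, for example $\wt Y$ itself. Since $U$ is tight, it is contactomorphic to $S^3$ minus a point \cite{El}, so its symplectisation is $\C^2$ minus a closed ray. Take a star-shaped domain whose boundary agrees with $U$ on a large compact set, and remove a thin cone around the ray with vertex slightly behind the origin. This gives a standard Liouville ball in $\wt M$ with $F'$ in its boundary. Its Liouville form differs from the ambient one by an exact form vanishing near $F'$.

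Two copies of this ball and the handle over $F'$ form an exactly embedded Weinstein domain $X(\Gamma')\subset\wt X_0$, which we call a \emph{model}. The balls exhaust the negative half-symplectisation of $U$, so finitely many models always lie in a common one.

\begin{lemma}\label{lem:spheres}
Let $\F=\F_2$. There are Lagrangian spheres $S_P\subset\wt X_0$, with $gS_P=S_{gP}$ for $g\in G$, such that:
\begin{enumerate}[label=(\alph*)]
\item if $P$ is small, then $S_P$ projects injectively to $X_0$;
\item for any finite set of tiles there is a faithful exact functor $\delta$, from the triangulated category generated by their sheaves to the derived Fukaya category of a model, with $\delta(\F_P)\cong S_P$;
\item $HF(S_P,S_{P'})$ is one-dimensional if $P$ and $P'$ are distinct parallelograms with sides along levels of $\ell_0,\ell_1$, and $P'$ is obtained from $P$ by increasing one of its four bounds.
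\end{enumerate}
\end{lemma}

\begin{proof}
Choose one tile $P$ in each $G$-orbit, and a model $X(\Gamma_P)$. As $\Gamma_P$ is a standard unknot, each half of the model is the sector $T^*D^2$, whose linking discs are cotangent fibres. So the model is deformation equivalent to $D^*S^2$, with the cocores $E_e$ as fibres. Let $S_P$ be the zero section, and put $S_{gP}=gS_P$.

If $P$ is small of type $j$, we build the model from a particular ball $U$. We take the product of a small neighbourhood of the unit parallelogram containing $P$ with a small neighbourhood of the interval of directions $[\ell_{j-1},\ell_{j+1}]$. This ball is disjoint from its $G$-translates, which gives (a).

For (b), take a model $X(\Gamma')$ containing the models of the given tiles, with the $\Z$-grading which is symmetric in the two halves. By \ref{W5} and \ref{W6}, modules over $\W(X(\Gamma'))$ form the homotopy fibre product
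$$\op{Sh}_{\Gamma'}\times_{\op{Mod}\W(F')}\op{Sh}_{\Gamma'},$$
where $\op{Sh}_{\Gamma'}$ is the category of sheaves in \ref{W6}. By symmetry the two functors to $\op{Mod}\W(F')$ agree, after shifting one of them if necessary. Let $\delta$ be the diagonal functor. It is faithful because either projection is a left inverse.

Both $\delta(\F_P)$ and the Yoneda module of $S_P$ vanish on $E_e$ for $e\not\subset\Gamma_P$, and have rank one on $E_e$ for $e\subset\Gamma_P$. By \ref{W5} they come from modules over $\W(T^*S^2)$ of rank one on the fibre. The endomorphism algebra of the fibre is free on one generator of degree $-1$, so by Lemma \ref{lem:strict} such a module is unique up to shift. This proves (b), for a suitable grading of $S_P$.

In (c), $\op{Rhom}(\F_P,\F_{P'})$ is one-dimensional, spanned by the map which is the identity over $P\cap P'$. The images of the two sheaves in $\op{Mod}\W(F')$ are the exact curves following $\Gamma_P$ and $\Gamma_{P'}$. These cycles meet in a single arc, so the Floer cohomology of the curves has dimension at most one. Our map is invertible on the microstalks along that arc, so its image in this Floer cohomology is nonzero. Thus both maps in the fibre product of morphism complexes are quasi-isomorphisms, and (c) follows.
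\end{proof}

\subsection{The twisted product}
Let $\Sigma$ be a Liouville torus with one hole, containing exact curves $\mu$ and $\lambda$ which meet once. Let $\tau$ be the Dehn twist about $\mu$. We let $G$ act on $\Sigma$, with $A^3$ acting by $\tau$ and the translations acting trivially. As for symplectic mapping tori \cite{Ka}, we form
$$X_1=(\wt X_0\times\Sigma)/G.$$
Since $\tau$ is exact, a partition of unity gives a function $\rho$ on $\wt X_0\times\Sigma$, vanishing near $\wt X_0\times\partial\Sigma$, such that $\theta_\Sigma+d\rho$ is $G$-invariant. For small $\epsilon$ the form $\theta_{X_0}+\epsilon(\theta_\Sigma+d\rho)$ makes $X_1$ a Liouville domain, after rounding corners.

Let $\mathcal F$ be the full subcategory of its ungraded Fukaya category on the projections of $S_P\times\mu$ and $S_P\times\lambda$, where $P$ is small of type $0$, $1$ or $2$. There are finitely many of these. They are exact, and they are embedded by Lemma \ref{lem:spheres}(a). We show that $\mathcal F$ satisfies Theorem \ref{thm:counter}.

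Let $\mu_m$ be the curve $\mu$ with the local system $\F[u]/u^m$ of monodromy $1+u$. The twisted complexes on $\mu$ are, up to isomorphism, the direct sums of the $\mu_m$. In the Fukaya category of $\Sigma$ we have
\begin{equation}\label{eq:cones}
\op{Cone}(\lambda\to\tau^m\lambda)\cong\mu_m,\qquad
\op{Cone}(u^j\colon\mu_m\to\mu_m)\cong\mu_j\oplus\mu_j\quad(j\le m).
\end{equation}
The second formula holds because complexes of local systems on a circle split. For the first, Seidel's exact triangle \cite{Se} gives a map whose cone is a twisted complex on $\mu$. Its Floer cohomology with $\mu$ has rank at most two, so it has at most one summand. Pairing with an arc which meets $\mu$ once and misses $\lambda$ shows that this summand is $\mu_m$.

The Fukaya category of closed exact Lagrangians in the cover $\wt X_0\times\Sigma$ is defined, since the completed cover has bounded geometry. The group $G$ acts freely on its objects, so we can use equivariant perturbation data which extend those lifted from $\mathcal F$. Projection then gives a $G$-invariant functor $\pi$ from twisted complexes on the lifts of objects of $\mathcal F$ to twisted complexes on $\mathcal F$, with
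\begin{equation}\label{eq:cover}
\hom(\pi E,\pi E')=\bigoplus_{g\in G}\hom(E,gE').
\end{equation}

Let $\gamma$ be one of the objects $\tau^m\lambda$ or $\mu_m$. Applying \ref{W4} to a model times $\Sigma$, we see that \eqref{eq:cut} and \eqref{eq:cones} give exact triangles among the objects $S_P\times\gamma$. Every tile can be cut into small ones, and $\mu$ together with any one $\tau^m\lambda$ generates every $\gamma$. So each $S_P\times\gamma$ is isomorphic to a twisted complex on lifts of objects of $\mathcal F$, and $\pi(S_P\times\gamma)$ is defined up to isomorphism. We write
$$Q_j(r,s)=\{0\le\ell_j<2r,\ 0\le\ell_{j+1}<2s\},\qquad Q^R=Q_0(R,R).$$

\begin{lemma}\label{lem:endo}
The object $\pi(S_{Q^R}\times\mu_m)$ has commuting endomorphisms $x_1,x_2,u$ such that the monomials $x_1^rx_2^su^{m-1}$, for $0\le r,s<R$, are linearly independent.
\end{lemma}

\begin{proof}
It suffices to work over $\F_2$. Let $e_1,e_2$ be the standard basis of $2\Z^2$. For a translate $Q$ of $Q^R$, consider the composition of the unique nonzero morphisms
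$$S_Q\to S_{Q\cap(Q+e_l)}\to S_{Q+e_l}$$
given by Lemma \ref{lem:spheres}(c). By uniqueness these compositions are translation invariant. They are also the images under any $\delta$ of the sheaf maps which are the identity on the overlaps. We tensor them with the identity of $\mu_m$ and use \eqref{eq:cover} to define $x_l$. The endomorphism $u$ comes from the local system, and commutes with $x_l$ by the K\"unneth formula.

A word in $x_1,x_2$ of bidegree $(r,s)$ corresponds to the sheaf map $\F_Q\to\F_{Q+re_1+se_2}$ which is the identity on the overlap. This map does not depend on the order of the letters, and it is nonzero for $r,s<R$. As $\delta$ is faithful, the listed monomials are nonzero. They lie in distinct summands of \eqref{eq:cover}.
\end{proof}

\subsection{Densities}
Suppose that $V$ is a cohomologically full and faithful functor from $\mathcal F$ to the modules with finite dimensional homology over a smooth algebra. Extend it to twisted complexes and put
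$$h(P,\gamma)=\dim HV(\pi(S_P\times\gamma)),\qquad
\Delta_j(\gamma)=\inf_{r,s\ge1}\frac{h(Q_j(r,s),\gamma)}{rs}.$$
The function $h$ is $G$-invariant. By \eqref{eq:cut}, $h(Q_j(r,s),\gamma)$ is subadditive in each of $r$ and $s$. So the infimum in either variable is a limit, and
\begin{equation}\label{eq:limit}
\Delta_0(\gamma)=\lim h(Q^R,\gamma)/R^2\quad\text{along }R=1!,2!,3!,\dots
\end{equation}

\begin{lemma}\label{lem:density}
The number $\Delta_j(\gamma)$ does not depend on $j$. Its common value satisfies $\Delta(\tau\gamma)=\Delta(\gamma)$.
\end{lemma}

\begin{proof}
Let $r>3s$. We compare $Q_{j-1}(r,s)$ with the translate $\{0\le\ell_j<2s,\ -2r\le\ell_{j+1}<0\}$ of $Q_j(s,r)$. Both are tiles of type $j$. Cut the first along $\ell_{j+1}=0$ and the second along $\ell_{j-1}=2r$. In both cases one piece is the trapezoid
$$\{0\le\ell_j<2s,\ \ell_{j-1}<2r,\ \ell_{j+1}<0\},$$
and the other is a $2\Z^2$-translate of the triangle $T_s=\{\ell_{j-1}\ge0,\ \ell_{j+1}\ge0,\ \ell_j<2s\}$. Hence
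$$|h(Q_{j-1}(r,s),\gamma)-h(Q_j(s,r),\gamma)|\le2h(T_s,\gamma).$$
Divide by $rs$, let $r\to\infty$, and take the infimum over $s$. This gives $\Delta_{j-1}=\Delta_j$. Finally $A^3Q_0(r,s)=Q_3(r,s)$, so $\Delta_3(\tau\gamma)=\Delta_0(\gamma)$.
\end{proof}

By Lemma \ref{lem:density}, \eqref{eq:limit} and the first formula of \eqref{eq:cones}, we have $\Delta(\mu_m)\le2\Delta(\lambda)$ for all $m$. By the second formula, for $j\le m$ the rank of $u^j$ on $HV(\pi(S_{Q^R}\times\mu_m))$ is
\begin{equation}\label{eq:rank}
h(Q^R,\mu_m)-h(Q^R,\mu_j).
\end{equation}
In particular the sequence $\Delta(\mu_m)$ is nondecreasing. Being bounded, it converges.

Let $d$ be the integer of Lemma \ref{lem:smooth}(b). Choose $j$ such that $\Delta(\mu_m)-\Delta(\mu_j)<1/d^2$ for all $m\ge j$, and set $m=dj+1$. By \eqref{eq:limit} and \eqref{eq:rank}, there is a large multiple $R$ of $d$ for which the image of $u^j$ has dimension less than $R^2/d^2$.

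This image is preserved by $x_1$ and $x_2$. By Gerstenhaber's theorem \cite{Ger}, two commuting operators on an $N$-dimensional space generate a unital algebra of dimension at most $N$. The polynomials of degree less than $R/d$ in each of two variables form a space of dimension $R^2/d^2$. So there is a nonzero such polynomial $f$ for which $f(x_1,x_2)u^j$ induces zero on homology. By Lemma \ref{lem:smooth}(b) and the faithfulness of $V$,
$$f(x_1,x_2)^d\,u^{m-1}=0.$$
But $f^d$ is nonzero and has degree less than $R$ in each variable. This contradicts Lemma \ref{lem:endo} and proves Theorem \ref{thm:counter}. \qed

\end{document}
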